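\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{res}{Result}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\A{\mathbb A}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\g{\mathfrak g}\def\a{\mathfrak a}\def\l{\mathfrak l}\def\m{\mathfrak m}
\def\p{\mathfrak p}\def\k{\mathfrak k}\def\u{\mathfrak u}\def\q{\mathfrak q}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cN{\mathcal N}\def\cR{\mathcal R}\def\cW{\mathcal W}
\def\w{\mathbf w}\def\ph{\varphi}\def\ot{\otimes}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\rs}{res}

\title[Eisenstein cohomology of odd orthogonal groups]{A Product Formula for the Eisenstein Cohomology of Odd Orthogonal Groups}
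\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Eisenstein cohomology of the split group $G=SO_{2n+1}$ over $\Q$ supported on a maximal parabolic subgroup, as a $G(\A_f)$-module, in all degrees and without genericity. For a parabolic subgroup of any rank we give a closed product formula for the graded multiplicity of the Langlands constituent, provided certain central Rankin--Selberg values are non-zero. At level one these multiplicities are Betti numbers. For the Borel subgroup the formula holds unconditionally, for every constituent and at every level.
\end{abstract}
\maketitle

\section*{Introduction}
Let $G=SO_{2n+1}$ be split over $\Q$ and let $E$ be an irreducible rational representation of $G$. The Eisenstein cohomology of $G$ is the direct sum of the $G(\A_f)$-modules
$$H^q_\ph=H^q(\g,K;\cA_\ph\ot E),$$
where $\cA_\ph$ is the space of automorphic forms with cuspidal support $\ph$ on a proper parabolic subgroup $P$ \cite{FS}. Our aim is to calculate these modules.

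Gotsbacher and Grobner \cite{GG} treated maximal $P$ and globally generic $\ph$. They found necessary conditions for residual classes and bounded the degrees of the classes they construct, leaving open whether their lower bounds are sharp. For general groups, Rohlfs and Speh \cite{RS} prove non-vanishing in the lowest degree for tempered archimedean data, and Grobner \cite{Gr} proves that residual cohomology injects in a range of low degrees. Mundy \cite{Mu} decides in all degrees which residual classes survive, under hypotheses which for $G$ require a Levi subgroup $GL_k\times SO_{2l+1}$ with $k\le2$ and discrete series at infinity. Beyond maximal $P$, Franke \cite{F2} described the summand of the constant function by compact dual symmetric spaces, and there are explicit calculations in small rank, such as \cite{BHM}.

Write $\ph$ as the class of $\sigma_1\nu^{s_1}\ot\dots\ot\sigma_r\nu^{s_r}\ot\tau$, where $\nu=|\det|$, the $\sigma_i$ are unitary, $s_i>0$, and $\tau$ is \emph{any} cuspidal representation of $SO_{2l+1}(\A)$. Group the first $r$ factors into maximal \emph{chains} $\sigma\nu^u,\sigma\nu^{u+1},\dots,\sigma\nu^{u+d-1}$. Let $V$ be the finite part of the induced representation. Theorems \ref{main1}, \ref{main2} and \ref{main3} may be summarized as follows.

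\begin{res}
\begin{enumerate}
\item Let $P$ be maximal and let $\Pi_f$ be the finite part of the space of residues. Then $H^q_\ph$ is a direct sum of copies of $V$, of $\ker(V\to\Pi_f)$ and of $\Pi_f$, with multiplicities given by Gaussian binomial coefficients. The copies of $\Pi_f$ are the residual classes.
\item Let $P$ be arbitrary, and assume $L(\frac12,\sigma_i\times\sigma_j^\vee)\ne0$ whenever $s_i-s_j=\frac12$. Then the Langlands constituent $\pi_\ph$ of $V$ satisfies
$$\sum_j\,[H_\ph^{q_\ph-j}:\pi_\ph]\,t^j=m(\tau)\,g_\tau(t)\prod_{\text{chains }C}F_C(t).$$
Here $m(\tau)$ is the cuspidal multiplicity of $\tau$, the integer $q_\ph$ and the polynomial $g_\tau$ are read off at infinity, and $F_C$ is given in closed form by \eqref{FC}.
\item If $P$ is the Borel subgroup, such a formula holds for every irreducible constituent of $V$.
\end{enumerate}
\end{res}

For the data of \cite{GG}, part (1) gives the exact set of residual degrees and decides when the lower bounds are attained (Corollary \ref{generic}). The only global input in $F_C$ is an integer $e_C$ which records the existence of a residual representation. For generic $\tau$ it is determined by the pole conditions of \cite{GG}. The hypothesis in (2) cannot be dropped (Remark \ref{sharp}). When it fails, and for the other constituents in intermediate rank, we only reduce the problem to a finite complex and have no closed formula. Arthur's classification is not used.

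Section 1 describes the cuspidal supports at the real place. Section 2 indexes Franke's filtration of $\cA_\ph$ by the subsets of a finite set. Section 3 constructs archimedean cochains from invariant forms. Section 4 locates the poles of the Eisenstein series and obtains the finite complex. Sections 5 and 6 calculate its cohomology and contain the main Theorems.

Several ideas are borrowed. The complex is modelled on \cite{F2}. Reduction to a smaller real group by cohomological induction, and regular Eisenstein series as primitives of residual classes, are used in rank one in \cite{Mu}. Block sums and bar constructions play a related role for $GL_n(\Z)$ and $Sp_{2g}(\Z)$ in \cite{BCGP}. The change of rings in Lemma \ref{bar} goes back to Tate \cite{Ta}.

\subsection*{Notation and Conventions}
$K$ is a full maximal compact subgroup of $G(\R)$. Lie algebras are complexified, and $\l=\k_L\oplus\p_L$ is the Cartan decomposition for a real reductive group $L$. Parabolic induction, written $\Ind$, $\times$ or $\rtimes$, is normalized. Rankin--Selberg $L$-functions are complete. We write $[X:\pi]$ for the Jordan--H\"older multiplicity in an admissible module.

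Induce an irreducible representation of a Levi subgroup whose Langlands exponents on the general linear factors are non-zero. Collecting the Langlands data defines a constituent of multiplicity one \cite[IV.4, XI.2]{BW}, the \emph{Langlands constituent}. This is compatible with induction in stages. For ad\`elic representations we take it place by place.

\section{Cuspidal supports and their archimedean components}

\subsection{}\label{support}
Let $\ph$ be the class of $\pi_1\ot\dots\ot\pi_r\ot\tau$. Here $\pi_i=\sigma_i\nu^{s_i}$, and $\sigma_i$ is a cuspidal representation of $GL_{k_i}(\A)$ trivial on $\R_{>0}$. We assume that $\ph$ has the infinitesimal character of $E$, since otherwise $H^*_\ph=0$. The absolute values of the coordinates of an infinitesimal character are its \emph{entries}. Those of $\ph$ are distinct elements of $\frac12+\Z$; we refer to this as \emph{regularity}.

For $a>0$ let $D_a$ be the discrete series of $GL_2(\R)$ with infinitesimal character $(a,-a)$. Let $D_0$ denote either character of $\R^\times/\R_{>0}$. As $\sigma_{i,\infty}$ is generic and unitary with regular integral infinitesimal character, it is the product of the $D_a$ with $a$ in a finite set $A_i$. The entries of $D_a\nu^t$ are $|t\pm a|$, counted once if $a=0$. So $0\neq s_i\in\frac12\Z$, and we arrange $s_1\ge\dots\ge s_r>0$. By regularity the $2r$ representations $\pi_i,\pi_i^\vee$ are distinct, and $\pi_i\ne\pi_j^\vee\nu$ for $i\ne j$.

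If $\pi_j=\pi_i\nu^{-1}$ we write $j=i^-$. If there is no such $j$, we call $i$ a \emph{bottom}. This divides $\{1,\dots,r\}$ into chains. A \emph{segment} is a set of consecutive members of a chain, and its \emph{centre} is the mean of their $s_i$. On the space $\a=\C^r$ of twists $(\pi_i\nu^{z_i})$ we use the coordinates
$$x_i=z_i\ \text{ if $i$ is a bottom},\qquad x_i=z_i-z_{i^-}\ \text{ otherwise}.$$
We identify $\a$ with its dual by the trace form.

\subsection{Unitarity}
An irreducible representation $J$ of $SO(m+1,m)$ with regular integral infinitesimal character is the Langlands quotient of some $D_{a_1}\nu^{t_1}\times D_{a_2}\nu^{t_2}\times\dots\rtimes\delta$, with $t_1\ge t_2\ge\dots>0$ and $\delta$ in the discrete series. We call the $D_{a_i}\nu^{t_i}$ its \emph{factors}. A \emph{string} is a set $\{D_a\nu^u,D_a\nu^{u+1},\dots,D_a\nu^v\}$ with the same $D_a$ throughout. By \cite{SR} the unitary $J$ are the modules $A_\q(\lambda)$. Their Langlands parameters \cite[Thm.~6.16]{VZ} give the following.

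\begin{prop}\label{unitary}
$J$ is unitary if and only if, for every $a$ which occurs, the factors with index $a$ form a string, all positive elements of $(\frac12+\Z)\cap(a-u,a+u)$ are entries of $\delta$, and the roots $\varepsilon_b-\varepsilon_c$ (for $a=0$ also $\varepsilon_b$) belonging to these entries are compact.

In that case $J$ is cohomologically induced from a character of the product of a compact torus and one group for each string. This group is $U(p,q)$ with $p+q=2v+1$ if $a>0$, and $SO(p,q)$ with $p+q=2v+2$ if $a=0$. The length of the string is $\min(p,q)$.
\end{prop}

In particular, if a unitary $J$ has a factor $D_a\nu^t$, then
\begin{equation}\label{fill}
\text{every positive element of }(\tfrac12+\Z)\cap[a-t,a+t]\text{ is an entry of }J.
\end{equation}

\subsection{}\label{setS}
For $B\subseteq\{1,\dots,r\}$ let $J_B$ be the Langlands constituent of $(\times_{i\in B}\pi_{i,\infty})\rtimes\tau_\infty$. By \eqref{fill}, $s_i$ exceeds all exponents of $D_a$ in $\tau_\infty$ when $a\in A_i$. Call $i$ \emph{attachable} if $J_{\{i\}}$ is unitary. Then \eqref{fill} gives $s_j>s_i$ for every other $j$ with $A_j\cap A_i\neq\emptyset$. So $i$ is a bottom, and distinct attachable indices have disjoint sets $A_i$. Put
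$$S=\{i: i\text{ is not a bottom, or $i$ is attachable}\}.$$
Given $T\subseteq S$, cut the chains directly below each $i\notin T$. Every cut has a segment directly above it. These $r-|T|$ segments are the \emph{free segments} of $T$. The remaining indices form the set $B(T)$ of \emph{attached} indices. It is a union of initial segments of chains with attachable bottom. Hence $J_{B(T)}$ is unitary by Proposition \ref{unitary}. We put
$$\a_T=\{z\in\a:x_i(z)=0\text{ for }i\in T\},\qquad x_T=\prod_{i\in T}x_i .$$

\begin{lem}\label{sort}
Let $\Delta_1,\dots,\Delta_h$ be disjoint segments with weakly decreasing centres. Let $B$ be disjoint from them, with $J_B$ unitary. List the archimedean factors of $\Delta_1,\dots,\Delta_h,J_B$ in this order, each group by decreasing exponents. The representation induced from this list and $\delta$ is isomorphic to a standard module. The same holds after a small complex perturbation of the exponents.
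\end{lem}
\begin{proof}
If $|t-t'|<|a-b|$, then $D_a\nu^t\times D_b\nu^{t'}$ is irreducible \cite[I.6--I.7]{MW1}, so its factors commute. This condition is open. It suffices to check it when $D_a\nu^t$ precedes $D_b\nu^{t'}$ and $t\le t'$. For $t=t'$ it follows from regularity, so let $t<t'$.

If the second factor belongs to $J_B$ and the inequality fails, then $a+t\in[b-t',b+t']$, which contradicts \eqref{fill} and regularity. Otherwise the factors lie in strings running through $\Delta_i$ and $\Delta_j$, with $i<j$. Along these strings the two integers $t-t'\pm(a-b)$ change in steps of one and, by regularity, never vanish. Their signs are therefore constant. If both were negative, we would have $t<t'$ throughout, against the order of the centres. So the signs are opposite, as required.
\end{proof}

\section{Automorphic forms with given cuspidal support}

\subsection{}
A \emph{word} $\w$ is an ordering of the letters $\pi_1,\dots,\pi_r$ in which some letters may be replaced by their duals. Words correspond to the Weyl chambers $\pm z_{i_1}>\dots>\pm z_{i_r}>0$. The cuspidal constant terms of $\phi\in\cA_\ph$ split into components $\phi_\w$, which determine $\phi$. Each lies in the representation induced from $\w\ot\tau$, tensored with polynomials in the height function (\emph{logarithms}). We say that $\w$ \emph{occurs} in $\phi$ if $\phi_\w\neq0$. The same language applies to small twists $\ph_z$ of $\ph$ and to Levi subgroups. We use three facts.

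\begin{itemize}
\item[(A)] The forms with a given cuspidal support are spanned by the main values of derivatives of Eisenstein series induced from the discrete spectrum, at points with real part in the closed positive chamber. One inducing datum from each conjugacy class suffices \cite[Thm.~14]{F1}. A main value is the constant Laurent coefficient along a fixed generic line.
\item[(B)] The words in an Eisenstein series induced from $f$ on a Levi subgroup $M$ arise from the words of $f$ by Weyl elements which keep the sign of every root of $M$. The identity contributes $f$ itself. This is the constant term formula \cite{BL}.
\item[(C)] An eigenfunction of the centre of the enveloping algebra with regular infinitesimal character has no logarithms. Indeed, the Weyl invariant polynomials provide local coordinates at a regular point.
\end{itemize}

\begin{lem}\label{GL}
Let $\phi\ne0$ be an automorphic form on $GL_N(\A)$ whose cuspidal support consists of distinct letters. Then some word occurring in $\phi$ is a succession of blocks $(\pi',\pi'\nu,\dots,\pi'\nu^{j})$ with weakly decreasing centres.
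\end{lem}
\begin{proof}
By \cite{MW1} the discrete spectrum consists of the Speh representations, whose only word is such a block. So (A) gives $\phi=\sum\phi_T$, where $T$ is the set of pairs $(\pi',\pi'\nu)$ lying in a common block. Take $T$ minimal with $\phi_T\neq0$, and let $\w$ be its inducing word. In $\w$, the letter $\pi'$ precedes $\pi'\nu$ exactly for the pairs in $T$. By (B), $\w$ occurs in $\phi_T$, and in no $\phi_{T'}$ with $T'\not\subseteq T$.
\end{proof}

\subsection{The discrete spectrum}
Let $\Pi_B$ be the space of square-integrable automorphic forms with cuspidal support $((\pi_i)_{i\in B},\tau)$ on the odd orthogonal group of the appropriate rank. Finer information than the following is available through Arthur's classification \cite{Mo}.

\begin{prop}\label{disc}
Suppose $\Pi_B\neq0$.
\begin{enumerate}
\item All letters of all words occurring in $\Pi_B$ are duals $\pi_i^\vee$.
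\item $\Pi_B=J_B\ot\Pi_{B,f}$ for a module $\Pi_{B,f}$ over the finite ad\`eles.
\item $B$ is a union of initial segments of chains with attachable bottom, and $\pi_i^\vee$ precedes $\pi_{i^-}^\vee$ in every occurring word.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take the constant term with Levi subgroup $GL_N\times SO_{2l+1}$, and apply Lemma \ref{GL} to its part with a given choice of duals. By \ref{support} no block mixes dual and non-dual letters. If there were a non-dual letter, some occurring word would therefore begin with a positive exponent. This contradicts the square-integrability criterion \cite[I.4.11]{MW2}.

(2) By (1) and the same criterion, every tail of an occurring word occurs in some $\Pi_{B'}$. We argue by induction on $|B|$. A constant term embeds the archimedean component of an irreducible summand of $\Pi_B$ in some $\pi_{i,\infty}^\vee\rtimes J_{B\setminus i}$. Being unitary, this component is a quotient of the Hermitian dual $\pi_{i,\infty}\rtimes J_{B\setminus i}$. By Lemma \ref{sort} it is $J_B$.

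(3) Lemma \ref{GL} gives a word made of the duals of segments with weakly increasing centres, each read from the top down. Let $i$ be the lowest member of one of them, and let $B'$ be the set of indices after $i$. Both $J_{B'}$ and $J_{B'\cup i}$ are unitary.

Suppose $a\in A_i\cap A_j$ with $j\in B'$, and take $s_j$ maximal for this $a$. By \ref{setS} and \eqref{fill}, $s_j$ is the top exponent of $D_a$ in $J_{B'}$ and $s_i>s_j$. So $j$ is the top of its segment. That segment then has a smaller centre than the segment of $i$, a contradiction.

Thus, for $a\in A_i$, the conditions of Proposition \ref{unitary} are the same for $J_{\{i\}}$ as for $J_{B'\cup i}$. For other $a$ they are the same as for $\tau_\infty$. So $i$ is attachable, which proves the first claim. The second follows by applying the first to all tails.
\end{proof}

\subsection{}
For $T\subseteq S$ order the free segments $\Delta_1,\dots,\Delta_h$ by weakly decreasing centres. For $z\in\a_T$ let
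$$I_T(z)=I_{T,\infty}(z)\ot V_T(z),\qquad V_T=V_T(0),$$
be induced from the Speh representations of the $\Delta_j$, twisted by $z$, and from $\Pi_{B(T)}$. Let $Q_T$ be the standard parabolic subgroup and $E_T(f,z)$ the Eisenstein series. Note that $V_\emptyset$ includes the multiplicity $m(\tau)$. Let $\tilde I_T(z)$ be the span of the derivatives along $\a_T$ of the flat sections $f_z$. Taking main values gives a linear map $\cE_T:\tilde I_T(z)\to\cA_{\ph_z}$.

A word has \emph{type $T$} if it begins with the letters of $\Delta_1$ in some order, continues with those of $\Delta_2$, and so on up to $\Delta_h$. Let $c_T$ be the part of the constant term along $Q_T$ carried by these words. It is equivariant.

\begin{prop}\label{filt}
We have $c_TE_T(f,z)=f_z$, and $c_{T'}E_T=0$ unless $T\subseteq T'$. Let $z$ be small and imaginary. Assume that no square-integrable form has support $((\pi_i\nu^{z_i})_{i\in B},\tau)$ unless $z_i=0$ for all $i\in B$. Then
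$$\cA_{\ph_z}=\bigoplus_{T\subseteq S,\ z\in\a_T}\cE_T(\tilde I_T(z))$$
as a vector space.
\end{prop}
\begin{proof}
For $i\in T$ the root $x_i$ is negative on every word of $I_T(z)$, by Proposition \ref{disc} and the shape of Speh representations. By (B) it is negative on every word of $E_T$. For $i\notin T'$ it is positive on every word of type $T'$, since $i^-$, if it exists, lies in a later free segment or is attached. This proves the vanishing. A word of type $T$ is determined by the signs of the roots of the Levi subgroup of $Q_T$, so only the identity contributes to $c_TE_T$.

By \cite{MW1} and Proposition \ref{disc}, the sets $T$ with $z\in\a_T$ account for all data in (A). The sum is direct by the first assertion.
\end{proof}

Hence the submodules $\cA^p=\bigcap_{|T|<p}\ker c_T$ of $\cA_\ph$ satisfy
\begin{equation}\label{gr}
(c_T):\ \cA^p/\cA^{p+1}\ \xrightarrow{\ \sim\ }\ \bigoplus_{|T|=p}\tilde I_T(0).
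\end{equation}

\section{Cohomological representations}

\subsection{}\label{groupL}
Let $M$ be the group of real points of the Levi subgroup of $Q_S$. Let $Y$ be the representation of $M$ which induces $I_{S,\infty}(0)$. Up to a twist it is a module $A_\q(\lambda)$. Write $\q=\l+\u$. By Proposition \ref{unitary} and its analogue for Speh representations, the Levi subgroup of $\q$ is
$$L=L_\tau\times\prod_CL_C$$
with the following factors. For a chain $C=(\sigma\nu^u,\dots,\sigma\nu^{u+d-1})$ on $GL_k$, with $\sigma_\infty=\times_{a\in A}D_a$, put
$$G_j=GL_j(\C)^{\lfloor k/2\rfloor}\times GL_j(\R)^{k-2\lfloor k/2\rfloor}.$$
If the bottom of $C$ is not attachable, then $L_C=G_d$. Otherwise $L_C=U_d$, where
$$U_j=\prod_{0\neq a\in A}U(p_a+j,q_a+j)\times SO(p_0+j,q_0+j).$$
The last factor is present only for odd $k$. Here $q_a$ is the number of factors of $\tau_\infty$ with index $a$, $p_a=2u-1-q_a$ for $a>0$, and $p_0=2u-q_0$. The group $L_\tau$ consists of a compact torus and the groups of the remaining strings of $\tau_\infty$.

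The Langlands parameter of $Y$ embeds $\a$ in a maximal abelian subspace of $\p_L$. The centralizer $L_T$ of $\a_T$ in $L$ is the Levi subgroup of a standard parabolic subgroup $P_T$ of $L$. Besides $L_\tau$, it has a factor $G_j$ for each free segment of length $j$, and a factor $U_j$ for each chain with attachable bottom and $j$ attached members.

Let $w\in W^{Q_S}$ be the Kostant representative matching the infinitesimal character of $Y$. Let $F$ be the corresponding $M$-module in the cohomology of the nilradical with coefficients in $E$, twisted by $\delta_{Q_S}^{1/2}$. For an $(\l,K_L)$-module $W$ put
$$N(W)=U(\m)\ot_{U(\bar\q)}\bigl(W\ot(F^{\bar\u})^*\ot\textstyle\bigwedge^{\rm top}\u\bigr),\qquad \cR(W)=\Gamma^{\dim\u\cap\k}N(W),$$
where $\Gamma^\bullet$ are the Zuckerman functors, and put $\cF(W)=\Ind_{Q_S(\R)}^{G(\R)}\cR(W)$. Infinitesimal characters near the trivial one lie in the good range. There the other derived functors vanish, and $\cR$ is exact, preserves irreducibility, and carries standard modules to standard modules with the same continuous parameter \cite[Chs.~V, VIII, XI]{KV}, \cite[Thm.~8.2.4]{Vo}.

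We have $Y=\cR(\epsilon)$ for a character $\epsilon$ of $\pi_0(L)$. Define
$$\eta=\epsilon\cdot\textstyle\bigwedge^{\rm top}\p_L,\qquad q_\ph=l(w)+\frac12(\dim\p_M+\dim\p_L).$$
Put $\eta_C=1$ if $\eta$ is trivial on $L_C$, and $\eta_C=-1$ otherwise. For even $k$ the group $L_C$ is connected, so $\eta_C=1$. For odd $k$ see \eqref{sign}.

\subsection{Invariant forms}\label{forms}
Let $\p_T$ be the orthogonal complement of $\a_T$ in $\p_{L_T}$. Consider the graded spaces of coinvariants
$$\cH_T=\bigoplus_j\cH_{T,j},\qquad \cH_{T,j}=(\textstyle\bigwedge^j\p_T\ot\eta)_{K_{L_T}}.$$
For $T\subseteq T'$, inclusion induces $\iota:\cH_T\to\cH_{T'}$. The dual spaces consist of $\eta$-equivariant forms, which are classical \cite{GHV}.
\begin{itemize}
\item For $GL_j(\C)$ they form the exterior algebra on the trace forms of degrees $1,3,\dots,2j-1$.
\item For $GL_j(\R)$ and trivial $\eta$ the degrees are $1,5,\dots,4\lceil j/2\rceil-3$. For non-trivial $\eta$ there are no forms if $j$ is odd. If $j$ is even they form the free module over this algebra on the Pfaffian form, of degree $j$.
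\item For $U(p,q)$ they are the polynomials in the Chern forms. The Poincar\'e polynomial is the Gaussian binomial coefficient $\binom{p+q}{p}_{t^2}$.
\item For $SO(2p,2q+1)$ and trivial $\eta$ they are the polynomials in the Pontryagin forms, with Poincar\'e polynomial $\binom{p+q}{p}_{t^4}$. For non-trivial $\eta$ they are multiplied by the Euler form, which gives $t^{2p}\binom{p+q}{p}_{t^4}$.
\end{itemize}
Let $g_\tau(t)$ and $g_j(t)$ be the products of these polynomials over the factors of $L_\tau$ and $U_j$. If the bottom of $C$ is not attachable, put $g_0=1$.

Under block sums, trace forms are additive, while Pfaffian, Euler, total Chern and total Pontryagin forms are multiplicative. Chern and Pontryagin forms of positive degree vanish on a general linear block, because the standard representation of its maximal compact subgroup extends to the block.

\begin{lem}\label{kill}
Let $i\in S\setminus T$ and $T'=T\cup i$. The map $\jmath:\bigwedge\a_T\ot\cH_T\to\bigwedge\a_{T'}\ot\cH_{T'}$ induced by $\p_{L_T}\subset\p_{L_{T'}}$ is the tensor product of the orthogonal projection and $\iota$.
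\end{lem}
\begin{proof}
We have $\a_T=\a_{T'}\oplus\C x_i$. We must show that contraction with $x_i$ kills the restriction to $\p_{L_T}$ of every form listed for $L_{T'}$. The restrictions of the generators of degree greater than one come from the derived algebra of $\l_T$, and $x_i$ is central in $\l_T$. The generators of degree one vanish on $x_i$, which has trace zero in each general linear factor of $L_{T'}$.
\end{proof}

\subsection{Archimedean cochains}
For $z\in\a_T$, make $\bigwedge\a_T\ot\cH_T$ into a complex by contraction with $z$.

\begin{prop}\label{arch}
There are maps, holomorphic in $z$ near $0$,
\begin{align*}
p_{T,i}(z)&:I_{T,\infty}(z)\to I_{T\cup i,\infty}(z)&&(z\in\a_{T\cup i}),\\
\omega_T(z)&:\textstyle\bigwedge^b\a_T\ot\cH_{T,j}\to C^{q_\ph-b-j}(\g,K;I_{T,\infty}(z)\ot E)&&(z\in\a_T),
\end{align*}
with the following properties. The map $p_{T,i}(z)$ is a surjective intertwining operator, every intertwining operator between these modules is a multiple of it, and the squares formed by these maps commute. The map $\omega_T(z)$ is a chain map, $\omega_T(0)$ is a quasi-isomorphism, and $p_{T,i}\,\omega_T=\omega_{T\cup i}\,\jmath$ on $\a_{T\cup i}$.
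\end{prop}
\begin{proof}
Let $W_T(z)=\Ind_{P_T}^L(\epsilon\,\delta_{P_T}^{1/2}e^z)$. Its contragredient consists of the functions on $L$ which transform under $P_T$ by $\epsilon e^{-z}$. Inclusions of these function spaces give surjections $W_T(z)\to W_{T\cup i}(z)$. They also show that $W_T(z)$ is a quotient of the standard minimal principal series with parameter $\rho_L+z$.

\emph{Step 1: $\cF(W_T(z))\cong I_{T,\infty}(z)$, holomorphically in $z$.} By \ref{groupL} and Lemma \ref{sort}, both sides are non-zero quotients of the same standard module. So both are generated by a lowest $K$-type $\mu$ of that module, which has multiplicity one \cite{Vo}. Both form holomorphic families. For the left side this holds because each isotypic part of $\cR(W_T(z))$ is the only cohomology group of a finite-dimensional complex depending polynomially on $z$.

For almost all $z$ both sides are irreducible, by generic irreducibility \cite{Re} applied to the factors of $L$, to $Q_S$ and to $Q_T$. They are then isomorphic, and we normalize the isomorphism on $\mu$. Near any point, each isotypic part has a basis obtained by applying fixed elements of the Hecke algebra of $(\g,K)$ to $\mu$. Hence the isomorphism and its inverse extend holomorphically.

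Now define $p_{T,i}$ by applying $\cF$ to the surjections above. An intertwining operator is determined by its restriction to $\mu$, so it is a multiple of $p_{T,i}$.

\emph{Step 2: from $L_T$ to $L$.} Take cochains with values in the contragredient of $W_T(z)\ot\bigwedge^{\rm top}\p_L$. Evaluate at $1\in L$ and restrict to $\l_T$. Transposing and applying Poincar\'e duality gives a chain map
$$\textstyle\bigwedge^b\a_T\ot\cH_{T,j}\to C^{\dim\p_L-b-j}(\l,K_L;W_T(z)).$$
Here and below, signs depending only on the degree are absorbed into the maps. By construction these maps intertwine $\jmath$ with $W_T(z)\to W_{T\cup i}(z)$. At $z=0$ they are quasi-isomorphisms by Shapiro's lemma and Kostant's theorem, as only the zeroth cohomology of the nilradical has trivial infinitesimal character.

\emph{Step 3: from $L$ to $M$.} Let $W=W_T(z)$. The description of Zuckerman functors in \cite[6.2--6.3]{Wa} gives
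$$C^b(\m,K_M;\Gamma^cN(W)\ot F)=H^c\bigl(\k_M,K_L;\Hom(\textstyle\bigwedge^b\p_M,N(W)\ot F)\bigr).$$
The differential is induced by $\sum X^*\wedge X$, with $X$ running over a basis of $\p_M$. The central element of $\k_L$ which defines $\q$ acts trivially on $W$. Its eigenvalues on $\bigwedge(\m/\k_L)^*\ot N(W)\ot F$ are non-negative, and its kernel is
$$\textstyle\bigwedge^{\rm top}\u^*\ot\bigwedge\p_L^*\ot\bigl(W\ot(F^{\bar\u})^*\ot\bigwedge^{\rm top}\u\bigr)\ot F^{\bar\u}.$$
On this kernel only the $X\in\p_L$ contribute to the differential. So we have an isomorphism of complexes, natural in $W$,
$$C^\bullet(\l,K_L;W)\cong C^{\bullet+\dim\u\cap\p_M}(\m,K_M;\cR(W)\ot F).$$

\emph{Step 4: from $M$ to $G$.} Kostant's harmonic representatives and Frobenius reciprocity map the last complex naturally to $C^\bullet(\g,K;\cF(W)\ot E)$, raising degrees by $l(w)$. At $z=0$ this is a quasi-isomorphism \cite[III.3]{BW}. Let $\omega_T$ be the composite of Steps 2, 3 and 4.
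\end{proof}

If $i\in C$ and $k_i$ is odd, then
\begin{equation}\label{sign}
\eta_C=\sigma_{i,\infty}(-1)\,(-1)^{s_i+n-k_1-\dots-k_{i-1}-k_i/2}.
\end{equation}
Indeed, the right side is the action of $-1\in GL_{k_i}(\R)$ on the product of $\sigma_{i,\infty}$ and the Kostant module for $Q_\emptyset$. If $\eta$ is trivial, then $\cH_\emptyset\ne0$. So $I_{\emptyset,\infty}(0)\ot E$ has cohomology, and this action is trivial. In general replace $\epsilon$ by $\epsilon\eta$, which multiplies $\sigma_{i,\infty}(-1)$ by $\eta_C$.

\section{Poles of Eisenstein series}

\subsection{}
We need the poles of all the series $E_T$, including those induced from residual representations.

\begin{prop}\label{poles}
The function $x_{S\setminus T}E_T(f,z)$ is holomorphic at $0$. For $i\in S\setminus T$ there is an intertwining operator $\rs_{T,i}(z):V_T(z)\to V_{T\cup i}(z)$, holomorphic at $0\in\a_{T\cup i}$, such that
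$$x_iE_T(f,z)\big|_{x_i=0}=E_{T\cup i}\bigl((p_{T,i}(z)\ot\rs_{T,i}(z))f,z\bigr).$$
\end{prop}
\begin{proof}
The singularities lie on root hyperplanes \cite{BL}. Let $Z\ni0$ be one, with a pole of order $e\geq1$. Choose a small imaginary $z_0\in Z$ in general position. As the discrete spectrum is countable, Proposition \ref{filt} applies at $z_0$. The largest $T'$ with $z_0\in\a_{T'}$ is $T\cup i$ if $Z=\{x_i=0\}$ with $i\in S$, and is $T$ otherwise.

For $\zeta\in\a_T\setminus Z$ expand $E_T(f,z_0+v\zeta)=\sum_{j\ge-e}\phi_jv^j$. For $j<0$ we have $c_{T''}\phi_j=0$ unless $T''\supsetneq T$. Since $\phi_{-e}\ne0$, it follows that $T'=T\cup i$, and that $\phi_j=\cE_{T'}(c_{T'}\phi_j)$ with $c_{T'}\phi_j\in\tilde I_{T'}(z_0)$ for all $j<0$.

Choose a word $\w$ of type $T'$ occurring in $\phi_{-e}$. By (C), the $\w$-component of the series is $\Phi(v)\exp(v\langle\zeta,H\rangle)$, where $H$ is the height function and $\Phi(v)$ has no logarithms. So $(\phi_{1-e})_\w$ contains the logarithm $\langle\zeta,H\rangle$. Elements of $\tilde I_{T'}(z_0)$ have logarithms only along $\a_{T'}=Z$. Hence $e=1$.

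It follows that $\phi_{-1}$ has no logarithms and equals $E_{T'}(c_{T'}\phi_{-1},z_0)$. By analytic continuation the residue along $x_i=0$ is $E_{T'}$ applied to $c_{T'}(x_iE_T(f,z))$. This last expression has no pole along $x_j=0$ for $j\neq i$, because $c_{T\cup i}E_{T\cup j}=0$. It therefore defines an intertwining operator $I_T(z)\to I_{T'}(z)$ holomorphic at $0$. It factors as stated by Proposition \ref{arch}.
\end{proof}

We write $\rs_{T,i}=\rs_{T,i}(0)$. The squares formed by these maps commute, because residues along different coordinate hyperplanes do.

\subsection{The Eisenstein map}

\begin{prop}\label{complex}
As a $G(\A_f)$-module, $H^*_\ph$ is the cohomology of $\bigoplus_{T\subseteq S}V_T\ot\cH_T$. Here $V_T\ot\cH_{T,j}$ has degree $q_\ph-(r-|T|)-j$, and the differential is
$$\sum_{i\in S\setminus T}(-1)^{|\{i'\notin T\,:\,i'<i\}|}\,\rs_{T,i}\ot\,\iota.$$
\end{prop}
\begin{proof}
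Let $o_T=\bigwedge_{i\notin T}x_i\in\bigwedge^{\rm top}\a_T$, and let $o_{T,i}$ be this product with $x_i$ omitted. For $v\in V_T$ and $h\in\cH_T$ consider the meromorphic cochains
$$\Theta(z)=E_T(\omega_T(z)(o_T\ot h)\ot v,z),\qquad\Theta_i(z)=E_T(\omega_T(z)(o_{T,i}\ot h)\ot v,z).$$
By Lemma \ref{kill} and Propositions \ref{arch} and \ref{poles}, the residue along $x_j=0$ vanishes whenever the exterior product contains $x_j$. So $\Theta$ is holomorphic at $0$, and $\Theta_i$ can have a pole only along $x_i=0$, and only if $i\in S$.

This holds for every $v$. Hence $\Theta(0)$ is unchanged if the flat section $v$ is replaced by a holomorphic section with the same value at $0$. So $v\ot h\mapsto\Theta(0)$ is $G(\A_f)$-equivariant.

Next, $d\Theta=\sum_{i\notin T}\pm x_i\Theta_i$ with the signs stated. At $0$ the $i$-th term vanishes for $i\notin S$. For $i\in S$ it is the cochain assigned to $\rs_{T,i}v\ot\iota h$. We have thus defined a chain map into $C^*(\g,K;\cA_\ph\ot E)$.

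By Proposition \ref{filt} it sends the terms with $|T|\ge p$ to cochains with values in $\cA^p$. On the graded pieces \eqref{gr} it is $v\ot h\mapsto\omega_T(0)(o_T\ot h)\ot v$. Let $\mathcal O$ be the ring of holomorphic germs at $0\in\a_T$, and $\mathcal D$ its module of finite linear combinations of derivatives of the Dirac mass. As a $(\g,K)$-module, $\tilde I_T(0)=(I_{T,\infty}\ot_{\mathcal O}\mathcal D)\ot V_T$. Since $\mathcal D$ is a union of modules of finite length and $\omega_T(0)$ is a quasi-isomorphism, so is $\omega_T\ot\mathcal D$. The Koszul complex $\bigwedge\a_T\ot\mathcal D$ has one-dimensional homology, spanned by $o_T$ times the Dirac mass. So our chain map is a quasi-isomorphism on each graded piece, and hence a quasi-isomorphism.
\end{proof}

\section{Residual and regular Eisenstein cohomology for maximal parabolic subgroups}

\subsection{}
Let $r=1$, let $\pi_1=\sigma\nu^s$ live on $GL_k$, and put $m=\lceil k/2\rceil$. There is a single chain $C$. Put $V=V_\emptyset$. Let $\Pi_f$ be the finite part of the space $\Pi$ of residues at $s$, and let $V^0$ be the kernel of $V\to\Pi_f$.

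\begin{thm}\label{main1}
For arbitrary cuspidal $\tau$ there is an isomorphism of $G(\A_f)$-modules
$$H_\ph^{q_\ph-j}\cong V^{\oplus\alpha_j}\oplus(V^0)^{\oplus\beta_j}\oplus\Pi_f^{\oplus\gamma_j},$$
the last summand being absent if there is no pole. If $\eta_C=1$, then
$$\sum\alpha_jt^j=t\bigl((1+t)^{m-1}-1\bigr)g_0g_\tau,\quad\sum\beta_jt^j=t\,g_0g_\tau,\quad\sum\gamma_jt^j=(g_1-g_0)g_\tau.$$
If $\eta_C=-1$, then $\alpha_j=\beta_j=0$ and $\sum\gamma_jt^j=g_1g_\tau$. The first two summands are represented by holomorphic values of Eisenstein series. The last is the image of $H^*(\g,K;\Pi\ot E)$.
\end{thm}
\begin{proof}
If $\eta_C=-1$, then $\cH_\emptyset=0$ by \ref{forms}. Otherwise $\cH_\emptyset=\bigwedge\C^{m-1}\ot\cH'$, where $\cH'$ has Poincar\'e polynomial $g_0g_\tau$. This settles the case $S=\emptyset$.

Let $S=\{1\}$. In rank one the residues span all square-integrable forms with support $\ph$ \cite{MW2}. So the complex of Proposition \ref{complex} is $\rs\ot\,\iota:V\ot\cH_\emptyset\to\Pi_f\ot\cH_S$, with $\rs$ surjective. Its target is $H^*(\g,K;\Pi\ot E)$, and $\cH_S$ has Poincar\'e polynomial $g_1g_\tau$. For $\eta_C=1$, the forms on $U_1$ restrict onto the forms on $U_0$ and have no component on $G_1$. Hence $\iota$ is injective on $1\ot\cH'$ and zero on $\bigwedge^{>0}\C^{m-1}\ot\cH'$. Now take kernel and cokernel.
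\end{proof}

\subsection{Generic data}
Let $\tau$ be globally generic. By \cite[\S\S3--4]{GG}, $\tau_\infty$ is in the discrete series, and poles occur only at $s=\frac12$ and, for even $k$, at $s=1$. These are the points $\frac k2\alpha$ and $k\alpha$ of that paper. Here $g_0=g_\tau=1$. The factors of $U_1$ are $U(1,1)$ or $SO(2,1)$ for $s=\frac12$, and $U(2,1)$ for $s=1$. Put $q_G=\frac12(n^2+n)$.

\begin{cor}\label{generic}
If $\tau$ is globally generic and there is a pole at $s$, the residual classes are as follows. The degrees increase in steps of two.
$$\begin{array}{l|c|c|c}
&q_\ph&\sum\gamma_jt^j&\text{degrees}\\\hline
s=\frac12,\ k\text{ even}&q_G+m&(1+t^2)^m-1&q_G-m,\dots,q_G+m-2\\
s=\frac12,\ k\text{ odd},\ \eta_C=-1&q_G+m&t^2(1+t^2)^{m-1}&q_G-m,\dots,q_G+m-2\\
s=\frac12,\ k\text{ odd},\ \eta_C=1&q_G+m&(1+t^2)^{m-1}-1&q_G-m+2,\dots,q_G+m-2\\
s=1&q_G+k&(1+t^2+t^4)^m-1&q_G-k,\dots,q_G+k-2
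\end{array}$$
\end{cor}

Thus the lower bounds $q_G-m$ and $q_G-k$ of \cite{GG} are attained in all rows but the third, in agreement with \cite{RS}. The classes constructed in \cite{GG} have degree at most $q_G-1$. There are residual classes of higher degree whenever $k\geq3$ or $s=1$.

\section{Eisenstein cohomology for arbitrary parabolic subgroups}

\subsection{The polynomial of a chain}
Let $C$ be a chain of length $d$ on $GL_k$. Let $0\le e\le d$, with $e=0$ if the bottom is not attachable. Put $b_0=1$ and
$$b_j(t)=\frac1{1+t}\prod_{\substack{1\le i\le j\\ i\text{ odd}}}(1+t^{2i-1})^{\lceil k/2\rceil}\prod_{\substack{1\le i\le j\\ i\text{ even}}}(1+t^{2i-1})^{\lfloor k/2\rfloor}\qquad(j\ge1).$$
Let $\xi$ be a variable. Put $(c,y)=(1,\xi)$ if $\eta_C=1$, and $(c,y)=(2,t^2\xi^2)$ if $\eta_C=-1$. With $g_j=0$ for $j<0$, define $F_{C,e}(t)$ to be the coefficient of $\xi^d$ in
\begin{equation}\label{FC}
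\frac{\displaystyle\sum_{j\le e}g_j\xi^j\;-\;y\sum_{j\le e-c}g_j\xi^j\;+\;ty\sum_{e-c<j\le e}g_j\xi^j}{\displaystyle1-t\sum_{j\ge1}\bigl(b_{cj}-b_{cj-c}\bigr)y^j}.
\end{equation}

\begin{lem}\label{bar}
Choose such an $e=e_C$ for each chain. Form the complex $\bigoplus_T\cH_T$ over those $T$ which attach at most $e_C$ members of each $C$, with differential $\sum\pm\iota$. Count $\cH_{T,j}$ by $t^{r-|T|+j}$. Then its cohomology has Poincar\'e polynomial $g_\tau\prod_CF_{C,e_C}$.
\end{lem}
\begin{proof}
The complex is the tensor product of the space belonging to $L_\tau$ and one complex for each chain. Fix $C$. Let $\cB_j$ be the tensor factor of $\cH_T$ belonging to a free segment of length $j$, with $\cB_0=\C$. Let $\cN_j$ be the factor belonging to $U_j$, with $\cN_0=\C$ if the bottom is not attachable. The maps $\iota$ make $\cB=\bigoplus_j\cB_j$ an algebra and $\cN=\bigoplus_{j\le e}\cN_j$ a $\cB$-module. Call $j$ the weight and count it by $\xi$. The complex of $C$ is the part of weight $d$ in the reduced bar complex for $\operatorname{Tor}^{\cB}(\C,\cN)$. The variable $t$ counts homological plus internal degree.

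Let $\cW_j$ be dual to the span of the trace forms of $G_j$, modulo the total trace of degree one. Then $0=\cW_0\subseteq\cW_1\subseteq\cW_2\subseteq\cdots$, and $\bigwedge\cW_j$ has Poincar\'e polynomial $b_j$. Trace forms are additive and Pfaffians multiplicative, so
$$\cB=\bigoplus_{j\ge0}\bigl(\textstyle\bigwedge\cW_{cj}\bigr)\,\mathsf y^j$$
with exterior multiplication. Here $\mathsf y\in\cB_c$ is dual to $1$ or to the Pfaffian, and is counted by $y$. It is central and not a zero divisor.

For $i,j\ge1$ we have $\max(i,j)\le i+j-1$. So any product of two elements of positive weight is divisible by $\mathsf y$. The bar complex of $\bar\cB=\cB/\mathsf y\cB$ therefore has zero differential. Hence the Poincar\'e series of $\operatorname{Tor}^{\bar\cB}(\C,\C)$ is the reciprocal of the denominator of \eqref{FC}.

By \ref{forms}, $\cB$ acts on $\cN$ through its quotient $\C[\mathsf y]$. Moreover $\mathsf y:\cN_j\to\cN_{j+c}$ is injective for $j+c\le e$, since the restriction of forms is surjective. So $\cN$ is a direct sum of shifts of modules $\C[\mathsf y]/(\mathsf y^a)$. Their generators are counted by the first two terms in the numerator of \eqref{FC}, and their relations by $y\sum_{e-c<j\le e}g_j\xi^j$.

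As $\mathsf y$ is regular on $\cB$ and on $\C[\mathsf y]$, we have $\operatorname{Tor}^{\cB}(\C,\C[\mathsf y])=\operatorname{Tor}^{\bar\cB}(\C,\C)$. Multiplication by $\mathsf y^a$ is zero on this space, because $\mathsf y$ is central and kills $\C$. By the long exact sequence, passing from $\C[\mathsf y]$ to $\C[\mathsf y]/(\mathsf y^a)$ multiplies the Poincar\'e series by $1+ty^a$. Summing over the summands of $\cN$ gives \eqref{FC}.
\end{proof}

\subsection{The product formula}
Let $\pi_\ph$ be the finite part of the Langlands constituent of $\pi_1\times\dots\times\pi_r\rtimes\tau$. For a chain $C$, let $e_C$ be the largest $e\le d$ such that the Langlands constituent of $\sigma\nu^{u+e-1}\times\dots\times\sigma\nu^u\rtimes\tau$ occurs among the square-integrable forms with that cuspidal support. By Proposition \ref{disc}, $e_C=0$ unless the bottom is attachable.

\begin{thm}\label{main2}
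Let $P$ and $\tau$ be arbitrary. Assume $L(\frac12,\sigma_i\times\sigma_j^\vee)\neq0$ whenever $s_i-s_j=\frac12$. Then
$$\sum_j\,[H_\ph^{q_\ph-j}:\pi_\ph]\,t^j=m(\tau)\,g_\tau(t)\prod_CF_{C,e_C}(t).$$
If $\tau$ is globally generic, then $e_C=d$ when the Eisenstein series induced from $\sigma\nu^s\ot\tau$ have a pole at $s=u$, and $e_C=0$ otherwise.
\end{thm}

If $\ph$ is unramified at all primes, then $\pi_\ph$ is the spherical constituent. In that case the Theorem gives the Betti numbers of the whole $\ph$-summand of $H^*(G(\Z),E)$.

\begin{proof}
The intertwining operators act in the same way on each of the $m(\tau)$ copies of $\tau$, so we work with one copy. Choose $h=h_\infty\ot h_f$ in the Hecke algebra which is a projector of rank one on the Langlands constituent of $I_\emptyset(0)$ and kills all other constituents. On the representation induced from a word $\w$, twisted by a small $z$, it has exactly one eigenvalue near $1$. This eigenvalue is simple and has a holomorphic eigenvector $f_\w(z)$ with $f_\w(0)\neq0$. Let $f(z)$ be the eigenvector for $(\pi_1,\dots,\pi_r)$. Then
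$$E_\emptyset(f(z),z)_\w=m_\w(z)f_\w(z)$$
for a meromorphic germ $m_\w$. Crossing a wall multiplies $m_\w$ by a germ without zeros or poles off that wall. So, up to a unit, $m_\w=\prod\beta(z)^{\kappa(\beta)}$. The product runs over the positive roots which are negative on $\w$, and the integers $\kappa(\beta)$ do not depend on $\w$.

\emph{Step 1: the exponents.} For $\beta=z_i\mp z_j$ the operator is a normalized operator times, up to a unit, $L(s)/L(s+1)$ near $s=s_i\mp s_j\in\frac12\Z_{\ge0}$. Here $L(s)$ is the $L$-function of $\sigma_i\times\sigma_j^\vee$, respectively $\sigma_i\times\sigma_j$. The local exponents of the $\sigma_i$ lie in $(-\frac12,\frac12)$. So the local normalized operators are products of operators for pairs of essentially square-integrable representations whose exponents differ by more than $-1$. These are holomorphic, and either invertible or onto the Langlands quotient \cite[I.6.3]{MW1}. Thus they are non-zero on the Langlands constituent.

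Now $L(s)$ has no zeros outside $0<\Re s<1$, and its poles are the usual simple ones at $0$ and $1$ \cite[Appendice]{MW1}. The hypothesis and \ref{support} give $\kappa(z_i-z_{i^-})=-1$, and $\kappa(\beta)=0$ for all other $\beta=z_i\mp z_j$.

Put $\kappa_i=\kappa(z_i)+1$ if $i$ is a bottom, and $\kappa_i=\kappa(z_i)$ otherwise. By Proposition \ref{poles}, $\kappa_i\geq0$. Consider the words of type $T$ whose attached letters are duals and on which $x_i<0$ for all $i\in T$. Such words exist, and they include all words occurring in $I_T(0)$. For each of them $m_\w$ is a unit times
$$m_T=x_T^{-1}\prod_{i\in B(T)}z_i^{\kappa_i}.$$

\emph{Step 2: the multiplicity of $\pi_\ph$ in $V_T$.} Let $f'\in I_T(0)$ lie in the generalized $1$-eigenspace of $h$. By \eqref{gr}, $f'=c_T\phi$ for some $\phi\in\cA^{|T|}$ in the generalized $1$-eigenspace. By \cite[Thm.~1.4]{FS}, $\cA_\ph$ is spanned by the Taylor coefficients of the series $x_SE_\emptyset$. Hence $\phi=\mathsf D\bigl(x_SE_\emptyset(f(z),z)\bigr)$ for a combination $\mathsf D$ of derivatives at $0$.

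The component $\phi_\w$ vanishes exactly if $x_Sm_\w\mathsf D=0$. So $x_Sm_{T'}\mathsf D=0$ for $T'\subsetneq T$. As $f'$ has no logarithms, $x_Sm_T\mathsf D$ is a multiple of the Dirac mass, and this multiple determines $f'$. So $\pi_\ph$ occurs at most once in $V_T$.

Suppose $\kappa_i>0$ for some $i\in B(T)$. We have $z_i=\sum x_j$, the sum running from the bottom of the chain up to $i$. Removing any such $j$ from $T$ detaches $i$. So $x_jm_T/z_i$ is a holomorphic multiple of $m_{T\setminus j}$. It follows that $x_Sm_T\mathsf D=0$, and $\pi_\ph$ does not occur in $V_T$.

Otherwise $m_T=x_T^{-1}$. Then $c_T$ of the iterated residue of $E_\emptyset(f(z),z)$ along $T$ is non-zero at $0$. So the composite $V_\emptyset\to V_T$ of the maps $\rs$ is non-zero on the $1$-eigenspace of $h_f$.

\emph{Step 3: conclusion.} The module $V_T$ contains $\pi_\ph$ exactly if $\Pi_{B(T)}$ contains its Langlands constituent. By Step 2 this happens exactly if $T$ attaches at most $e_C$ members of each chain. Moreover the maps $\rs$ compatibly identify all the non-zero eigenspaces. So the generalized $1$-eigenspace of $h_f$ in the complex of Proposition \ref{complex} consists of $m(\tau)$ copies of the complex of Lemma \ref{bar}. This proves the formula.

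If $\tau$ is globally generic, its local exponents are less than $\frac12$, and $L(s,\sigma\times\tau)$ is a product of Rankin--Selberg $L$-functions of unitary cuspidal representations \cite{CKPS}. The argument of Step 1 then shows that $\kappa(z_i)$ is the order at $s_i$ of
$$\frac{L(s,\sigma_i\times\tau)\,L(2s,\sigma_i,\mathrm{Sym}^2)}{L(s+1,\sigma_i\times\tau)\,L(2s+1,\sigma_i,\mathrm{Sym}^2)}.$$
If $i$ is not a bottom, then $s_i\ge\frac32$ and the order is zero. For a bottom it is $-1$ exactly if the Eisenstein series have a pole \cite[\S4]{GG}.
\end{proof}

\begin{rem}\label{sharp}
The hypothesis cannot be omitted. Let $\sigma$ belong to the cusp form of weight $18$ and level one, so that $L(\frac12,\sigma)=0$. On $SO_9$ take $\ph=\nu^{5/2}\ot\sigma\nu^2\ot\nu^{3/2}$, with entries $\frac{21}2,\frac{13}2,\frac52,\frac32$. Then $S=\{1\}$. The chain of characters has $\eta_C=1$ and $F_{C,0}=0$, so the formula would predict no cohomology at level one. But the inducing word of $I_S(0)$ is reached by moving $\sigma\nu^2$ past one of the two characters. So $\rs_{\emptyset,1}$ carries the factor $L(\frac12,\sigma)$ and kills the spherical vector. As $\cH_\emptyset=\cH_S=\C$, the $\ph$-summand at level one has dimension two.
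\end{rem}

\subsection{The Borel subgroup}
Let $r=n$, so that the $\sigma_i$ are Dirichlet characters of any conductor. Let $\pi$ be any irreducible constituent of $V_\emptyset$, and put $S(\pi)=\{i\in S:[V_{\{i\}}:\pi]\neq0\}$. Regard each free segment of $S(\pi)$ as a chain with $e=0$ and $g_0=1$. Regard the attached segment, if there is one, as a chain with $e=d$ and $U_j=SO(j+1,j)$. Each of these pieces keeps the sign $\eta_C$ of the chain containing it.

\begin{thm}\label{main3}
We have $\sum_j[H_\ph^{q_\ph-j}:\pi]\,t^j=\prod F_{C,e}(t)$, the product running over these pieces.
\end{thm}
\begin{proof}
By Proposition \ref{unitary}, a bottom is attachable exactly if its exponent is $\frac12$, and $J_{B(T)}$ is a character. Let $B(T)\neq\emptyset$. By strong approximation for the spin group, $\Pi_{B(T)}$ is the composite of $\sigma_n$ with the spinor norm if $\sigma_n^2=1$, and is zero otherwise.

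So each non-zero $V_T$ is induced from a character. If $V_{T\cup i}\neq0$, then $Q_T\subset Q_{T\cup i}$, and $\rs_{T,i}$ is induced from the residue map onto a character of the larger Levi subgroup. Hence all the maps $\rs$ are surjective.

At each prime $p$ the inducing character is regular. By Rodier's theorem \cite{Ro} the principal series is multiplicity free. The Jacquet module of a constituent consists of the chambers in one component of the complement of the reducibility walls. If $V_T\ne0$, these walls include $x_i=0$ for $i\in T$. The Jacquet module of $V_{T,p}$ consists of the chambers on which all these $x_i$ are negative. So $[V_T:\pi]=1$ for $T\subseteq S(\pi)$, and $[V_T:\pi]=0$ otherwise.

By Proposition \ref{complex} the multiplicities of $\pi$ are therefore computed by $\bigoplus_{T\subseteq S(\pi)}\cH_T$. This is the tensor product of the complexes of the pieces, whose cohomology was found in Lemma \ref{bar}.
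\end{proof}

For example, take $E=\C$ and the support of the constant function. There is one chain, with $e=d=n$ and $\eta_C=-1$, and $q_\ph=n^2+n$. For $n=4$, formula \eqref{FC} gives $t^{10}+2t^{12}+t^{16}+t^{20}$. So this summand of $H^*(SO_9(\Z),\C)$ has dimensions $1,1,2,1$ in degrees $0,4,8,10$, and vanishes in all other degrees.

\end{document}
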